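\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{construction}[subsection]{Construction}

\newcommand{\bE}{\mathbb{E}}\newcommand{\bF}{\mathbb{F}}
\newcommand{\bI}{\mathbb{I}}\newcommand{\bN}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}\newcommand{\cP}{\mathcal{P}}
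\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\THH}{THH}\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rig}{Rig}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ex}{Ex}\DeclareMathOperator{\Bij}{Bij}
\DeclareMathOperator{\cof}{cof}\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator*{\colim}{colim}\DeclareMathOperator*{\tcof}{tcof}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Catperf}{\mathrm{Cat}^{\mathrm{perf}}}
\newcommand{\Fil}{\mathrm{Fil}}\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\gp}{\mathrm{gp}}\newcommand{\gr}{\mathrm{gr}}
\newcommand{\op}{\mathrm{op}}\newcommand{\cy}{\mathrm{cy}}
\newcommand{\rep}{\mathrm{rep}}

\begin{document}

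\title[Logarithmic modules and localization sequences]{Logarithmic modules and localization sequences for localizing invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realize the logarithmic topological Hochschild homology of every pre-log ring spectrum as the $\THH$ of a small stable $\infty$-category, which is rigid symmetric monoidal in the commutative case. This proves a conjecture of Lundemo. We then extend the localization sequence of Rognes, Sagave and Schlichtkrull from $\THH$ to all finitary localizing invariants, and from repetitive monoids to toric monoids of any rank.
\end{abstract}
\maketitle

\section{Introduction}
For a discrete valuation ring $A$ with residue field $\kappa$ and fraction field $F$, Quillen's localization sequence~\cite{Qui73} exhibits $K(F)$ as the cofiber of the transfer $K(\kappa)\to K(A)$. The corresponding cofiber in topological Hochschild homology is not $\THH(F)$. Hesselholt and Madsen~\cite{HM03} related it to differential forms with logarithmic poles, and Rognes~\cite{Rog09} accounted for this by attaching a spectrum $\THH(A,M)$ to a ring spectrum $A$ with a pre-log structure $M$. The main theorem of Rognes, Sagave and Schlichtkrull~\cite{RSS15} is a cofiber sequence
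\begin{equation}\label{eq:RSS}
\THH(A)\xrightarrow{\rho}\THH(A,M)\longrightarrow\Sigma\THH(A/(M_{>0}))
\end{equation}
of $\THH(A)$-modules with circle action. It holds when $A$ is commutative and $M$ is \emph{repetitive}, meaning that $M$ is the part of $M^{\gp}$ in non-negative degrees and is not concentrated in degree zero.

The middle term of~\eqref{eq:RSS} is defined by altering a cyclic bar construction, so it has no evident counterpart in $K$-theory. In this paper we show that $\rho$ is induced by a functor of stable $\infty$-categories. We then prove~\eqref{eq:RSS}, and a version for monoids of higher rank, for all localizing invariants at once.

\subsection{Logarithmic modules}
We use the pre-log $\bE_k$-rings and the cyclotomic log $\THH$ of~\cite{RSS26}, which are recalled in Section~\ref{sec:prelog}. Call $M$ \emph{$\pi_0$-replete} if $M\simeq M^{\gp}\times_{\pi_0M^{\gp}}\pi_0M$. All discrete monoids and all repetitive monoids have this property, and for such $M$ the definitions of log $\THH$ in~\cite{RSS15} and~\cite{RSS26} agree.

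\begin{theorem}\label{thm:modules}
Let $(A,M)$ be a pre-log $\bE_k$-ring, $2\le k\le\infty$. There is a small idempotent complete stable $\bE_{k-2}$-monoidal $\infty$-category $\Perf(A,M)$, with functors
\[\Perf(A)\to\Perf(A,M)\to\Perf(A[M^{-1}]),\]
natural in $(A,M)$ and having the following properties.
\begin{enumerate}[(i)]
\item There is a natural equivalence $\THH(\Perf(A,M))\simeq\THH(A,M)$ of cyclotomic $\bE_{k-2}$-algebras over $\THH(A)$.
\item The second functor is a Karoubi quotient. The first is fully faithful if $M$ is $\pi_0$-replete.
\item If $k=\infty$, then every object of $\Perf(A,M)$ is dualizable.
\item If $k=\infty$ and $M$ is an ordinary commutative monoid, then the $\bE_\infty$-map $\dlog\colon\bS[BM]\to\THH(A,M)$ lifts along the trace to an $\bE_\infty$-map $\bS[BM]\to K(\Perf(A,M))$.
\end{enumerate}
\end{theorem}

Lundemo~\cite[Conjecture~1.6]{Lun26} conjectured that every ordinary pre-log ring has a dualizable symmetric monoidal category of modules whose $\THH$ is $\THH(A,M)$ as a cyclotomic $\bE_\infty$-ring, and whose $K$-theory receives a map from $\bS[BM]$ inducing the log differential graded ring structure on $\pi_*\THH(A,M)$. By (i) and (iv), the category $\Ind\Perf(A,M)$ satisfies all parts of this conjecture. The monoid need not be finitely generated, saturated or integral.

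By (ii), the cofiber of $\rho$ is the $\THH$ of the quotient $\Perf(A,M)/\Perf(A)$ for every $\pi_0$-replete $M$. For the original definition of~\cite{RSS15} a hypothesis on $M$ cannot be avoided: Proposition~\ref{prop:counter} gives an example in which its map $\rho$ is not induced by any exact functor.

\subsection{Localization sequences}
Our localizing invariants preserve filtered colimits by definition. For such an invariant $E$, write $E(A,M)=E(\Perf(A,M))$.

\begin{theorem}\label{thm:rankone}
Let $(A,M)$ be a pre-log ring spectrum with $M$ repetitive. For every localizing invariant $E$ there is a cofiber sequence
\[E(A/(M_{>0}))\to E(A)\to E(A,M),\]
natural in $E$, whose first map is induced by restriction of scalars. The map $E(A,M)\to E(A[M^{-1}])$ is the one determined by the vanishing of $A/(M_{>0})$-modules upon inverting $M$.
\end{theorem}

For $E=\THH$ this gives a sequence~\eqref{eq:RSS} of cyclotomic $\THH(A)$-modules, and hence also one for $\TC$. For $E=K$ and the direct image log structure $M$ on $ko$ from~\cite{RSS15}, it gives
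\[K(\tau_{\le7}ko)\to K(ko)\to K(ko,M),\]
compatibly with the trace. For the direct image log structure on $ku$, the d\'evissage theorem of Blumberg and Mandell~\cite{BM08} shows that $K(ku,M)\simeq K(KU)$ as $\bE_\infty$-rings. This yields an $\bE_\infty$ trace map $K(KU)\to\TC(ku,M)$.

Theorem~\ref{thm:rankone} is the first case of a more general result. A \emph{valuation of rank $r$} on $M$ is a homomorphism $v=(v_1,\dots,v_r)\colon\pi_0M^{\gp}\to\bZ^r$ such that $M\to M^{\gp}$ is an equivalence onto the components where all $v_s\ge0$. A repetitive monoid of period $d$ has the surjective valuation $\deg/d$. A fine saturated monoid has a valuation given by the facets of its cone.

\begin{theorem}\label{thm:cube}
Let $(A,M)$ be a pre-log $\bE_k$-ring with a valuation $v$ of rank~$r$, and let $\{\cC_J\}_{J\subseteq\{1,\dots,r\}}$ be the cube of Construction~\ref{con:cube}. For every localizing invariant $E$ there is an equivalence
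\[E(A,M)\simeq\tcof_J E(\cC_J)\]
with the total cofiber, under $E(A)$ and natural in $E$. If $v$ is surjective, then $\cC_J=\Perf(A\otimes_{\bS[M]}\bS[M_J])$, where $M_J\subseteq M$ is defined by $v_s=0$ for $s\in J$, and the functors in the cube are restrictions of scalars.
\end{theorem}

As an application, $K(A,M)\simeq K(A[M^{-1}])$ for log regular rings, including singular ones (Corollary~\ref{cor:logreg}).

\subsection{Relation to earlier work}
Cyclotomic residue sequences and cubes for free commutative monoids are constructed in~\cite{RSS26}. For one generator, Lundemo~\cite{Lun26} identified log $\THH$ with the cofiber of the transfer. Using work of Ramzi, Sosnilo and Winges~\cite{RSW25}, he deduced that it is the $\THH$ of a stable category, without multiplicative structure. He also records a multiplicative logarithmic trace due to Park.

According to~\cite{Lun26}, Scholze has constructed a rigid category of log modules with a residue sequence of localizing motives, which is expected to settle the conjecture for fine saturated monoids. The introduction of~\cite{vdHL26} describes the current approaches as using dualizable categories and almost mathematics, in the spirit of Vaintrob~\cite{Vai17}. We know that work only through these accounts, and do not compare our categories with it. Our theorem covers arbitrary monoids and ring spectra, and our categories are compactly generated. On the other hand, they are built by attaching cells, so their objects have no direct geometric description.

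We first express $\THH(A,M)$ as a sifted colimit of the ordinary $\THH$ of categories of parabolic modules, and then realize that colimit by one rigid category. The use of monoidal functors and parabolic modules in log geometry is taken from Borne and Vistoli~\cite{BV12}. The first step was suggested by the description of log Hochschild homology relative to Artin fans, due to Olsson and to Hablicsek, Herr and Leonardi~\cite{HHL}. The second is a multiplicative version of the method of~\cite{RSW25}, where fully faithful functors serve as cofibrations. Free rigid categories have been described by Barkan--Steinebrunner and Ramzi and applied to $K$-theory by Ramzi; see~\cite{Ram26a,Ram26b}. Lemma~\ref{lem:wick} is a form of that description.

\subsection{Notation and conventions}
We work $\infty$-categorically. Tensor products are derived, and colimits of sets are formed in spaces. We often use that a corepresentable functor has contractible colimit and that a category with finite coproducts is sifted. Commutative monoids are written additively, and $0\in\bN$. A monoid is \emph{fine} if it is finitely generated and cancellative.

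\subsection{Organization}
Section~\ref{sec:stable} reviews stable categories and states the realization result, Proposition~\ref{prop:realize}. Section~\ref{sec:prelog} introduces the diagram to which it is applied. Theorem~\ref{thm:modules} is proved in Section~\ref{sec:modules}, and Theorems~\ref{thm:rankone} and~\ref{thm:cube} in Section~\ref{sec:loc}. Section~\ref{sec:proof} proves Proposition~\ref{prop:realize}, using results on free rigid algebras from the Appendix.

\section{Stable categories and localizing invariants}\label{sec:stable}
Let $\Catperf$ be the symmetric monoidal $\infty$-category of small idempotent complete stable $\infty$-categories. Its unit is $\Sp^\omega$. A \emph{Karoubi sequence} is a cofiber sequence in $\Catperf$ whose first functor is fully faithful. For a small $\infty$-category $Y$, let $\cP(Y)$ be the category of compact presheaves of spectra on $Y$, generated by the representables $h_y$. The functor $\cP$ is symmetric monoidal and preserves colimits.

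\subsection{Modules over rigid categories}\label{ss:facts}
A commutative algebra $\cA$ in $\Catperf$ is \emph{rigid} if all its objects are dualizable. Let $\Cat_\cA$ be its category of modules. A module $\cD$ has mapping objects $\cD(x,y)\in\Ind\cA$, defined by $\map(a,\cD(x,y))=\map(a\otimes x,y)$. We allow $y\in\Ind\cD$; the functor $\cD(x,-)$ then preserves colimits and is $\Ind\cA$-linear. We use the following standard facts, see~\cite[\S4]{HSS17} and~\cite[\S4.8.5]{HA}.
\begin{enumerate}[(a)]
\item The module $\cC\otimes_\cA\cD$ is generated by the objects $c\otimes d$, and the mapping object from $c\otimes d$ to $c'\otimes d'$ is $\cC(c,c')\otimes\cD(d,d')$. Hence $\cC\otimes_\cA-$ preserves fully faithful functors and Karoubi sequences.
\item For an algebra $B$ in $\Ind\cA$, let $\Perf_\cA(B)$ be its category of compact modules. A linear functor $\Perf_\cA(B)\to\cC$ is the same as an object $c$ with an algebra map $B\to\cC(c,c)$. Every module generated by one object has this form. On commutative algebras, $\Perf_\cA$ is left adjoint to $\cC\mapsto\cC(\one,\one)$.
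\end{enumerate}

\begin{definition}
A \emph{localizing invariant} of $\Cat_\cA$ is a functor to a cocomplete stable $\infty$-category that preserves zero objects and filtered colimits and takes Karoubi sequences to cofiber sequences. A \emph{motivic equivalence} is a functor inverted by all localizing invariants. An \emph{extension} of $\cA$ is a rigid commutative $\cA$-algebra whose unit functor is fully faithful.
\end{definition}

If $E$ is localizing, then so is $E(\cC\otimes_\cA-)$, by~(a). The next result is proved in Section~\ref{sec:proof}.

\begin{proposition}\label{prop:realize}
Let $I$ be a small ordinary category with finite coproducts and $F$ an $I$-diagram of extensions of $\cA$. There is a map $G\to F$ of $I$-diagrams of extensions, natural in $(\cA,I,F)$, such that
\begin{enumerate}[(i)]
\item each $G(i)\to F(i)$ is a motivic equivalence,
\item $\cW=\colim_IG$ is an extension of $\cA$, and
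\item $\colim_IE(G(i))\to E(\cW)$ is an equivalence for every localizing invariant $E$ of $\Cat_\cA$.
\end{enumerate}
\end{proposition}

Thus $E(\cW)\simeq\colim_IE(F(i))$. This equivalence comes from symmetric monoidal functors and $I$ is sifted, so it is multiplicative for $E=K$ and $E=\THH$.

We will use the following observation twice.

\begin{lemma}\label{lem:kan}
Let $\Psi$ be a functor from a locally finitely presentable ordinary category to a cocomplete $\infty$-category. If $\Psi$ preserves filtered colimits, it is a colimit of functors $\Hom(Y,-)\otimes x$ with $Y$ finitely presented.
\end{lemma}
\begin{proof}
It is left Kan extended from the finitely presented objects, and the coend formula for the Kan extension has the stated form.
\end{proof}

\subsection{Topological Hochschild homology}\label{ss:thh}
We view $\THH$ as a symmetric monoidal localizing invariant with values in cyclotomic spectra~\cite{NS18}. Colimits of cyclotomic spectra are formed on underlying spectra.

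Let $\Gamma$ be an abelian group. A \emph{$\Gamma$-graded cyclotomic spectrum} consists of spectra $X_\gamma$ with circle action and equivariant maps $X_\gamma\to X_{p\gamma}^{tC_p}$; see~\cite[Appendix~A]{AMMN22}. The $\THH$ of a graded ring is of this kind. The same construction applies to a category enriched in graded spectra. Indeed, its cyclic bar construction is a sum indexed by cycles of objects and weights, and on each summand the Frobenius is the Tate diagonal into the summand indexed by the $p$-fold repetition of the cycle. This graded $\THH$ is symmetric monoidal and natural in $\Gamma$. Its sum over all weights is the $\THH$ of the category obtained by forgetting the grading. In particular, it can be computed from any set of generating objects.

\begin{lemma}\label{lem:basechange}
Let $B$ be an $\bE_2$-ring, and let $\cC$ and $\cD$ be a right and a left $\Perf(B)$-module. Then the natural map
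\[\THH(\cC)\otimes_{\THH(B)}\THH(\cD)\to\THH(\cC\otimes_{\Perf(B)}\cD)\]
is an equivalence.
\end{lemma}
\begin{proof}
Thick subcategories are submodules, so by passing to filtered colimits we may assume that $\cC$ and $\cD$ each have one generator. The bar construction is then $\Perf$ of a simplicial $\bE_1$-ring. Both $\Perf$ and $\THH$ preserve sifted colimits of $\bE_1$-rings.
\end{proof}

\section{Pre-log ring spectra and ordered groups}\label{sec:prelog}

\subsection{Logarithmic \texorpdfstring{$\THH$}{THH}}
A \emph{pre-log $\bE_k$-ring} $(A,M)$ consists of an $\bE_k$-map $M\to\mathrm{Pic}(\bS)$, whose Thom spectrum we denote by $\bS[M]$, and a map of $\bE_k$-rings $\bS[M]\to A$. An ordinary commutative monoid is always given the trivial map to $\mathrm{Pic}(\bS)$. Throughout we write
\[N=\pi_0M,\qquad\Gamma=N^{\gp},\qquad S=\bS[M^{\gp}],\qquad R=S|_N.\]
Here $S$ is a $\Gamma$-graded $\bE_k$-ring, and $X|_L=\bigoplus_{l\in L}X_l$ denotes the restriction of a graded object along a homomorphism $L\to\Gamma$. A point of $M^{\gp}$ determines a unit of $\pi_*S$, so there is a homogeneous unit in every weight. There is a natural map $\bS[M]\to R$, which is an equivalence if $M$ is $\pi_0$-replete. Following~\cite{RSS26}, put $A[M^{-1}]=A\otimes_{\bS[M]}S$ and
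\begin{equation}\label{eq:logthh}
\THH(A,M)=\THH(A)\otimes_{\THH(\bS[M])}\THH(S)|_N.
\end{equation}
For an ordinary monoid, $\THH(S)|_N$ is the suspension spectrum of $B^{\rep}(N)=N\times_\Gamma B^{\cy}(\Gamma)\cong N\times B\Gamma$ with its usual Frobenius maps.

Only these graded rings enter our arguments. They therefore apply equally to the commutative $\cJ$-space monoids of~\cite{RSS15}, with $\bS^{\cJ}[M]$ in place of $\bS[M]$ and $N=\pi_0M_{h\cJ}$. That paper uses $M\times_{M^{\gp}}B^{\cy}(M^{\gp})$ where~\eqref{eq:logthh} uses $N\times_\Gamma B^{\cy}(M^{\gp})$. The two agree for $\pi_0$-replete $M$.

\subsection{The translation category}
Let $T_N$ be the symmetric monoidal category with object set $\Gamma$ in which a morphism $a\to b$ is an element $n\in N$ with $a+n=b$. Put $\cA_N=\cP(T_N)$. It is rigid, since the $h_a$ are invertible. The category $T_N$ is filtered, hence weakly contractible. So $T_N\to *$ induces a Karoubi quotient $\cA_N\to\Sp^\omega$, which inverts the morphisms of $T_N$. We write $\cD[N^{-1}]=\cD\otimes_{\cA_N}\Sp^\omega$.

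For a presheaf $X$ on $T_N$, define a $\Gamma$-graded spectrum by
\[\Phi(X)_\gamma=X(-\gamma)\otimes S_\gamma.\]
Let $\Perf^{\gr}(R)$ be the category of compact $\Gamma$-graded $R$-modules.

\begin{lemma}\label{lem:Phi}
\begin{enumerate}[(i)]
\item $\Phi$ defines an $\bE_{k-1}$-monoidal functor $\cA_N\to\Perf^{\gr}(R)$.
\item The graded mapping spectrum from $R\otimes d$ to $R\otimes d'$ in $\Perf^{\gr}(R)\otimes_{\cA_N}\cD$ is $\Phi(\cD(d,d'))$, naturally in $\cD$.
\item Extension of scalars induces an equivalence $\Perf^{\gr}(R)[N^{-1}]\simeq\Perf^{\gr}(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Restriction along $-1\colon\Gamma\to T_N$ and the weightwise tensor product of graded spectra are lax symmetric monoidal for Day convolution. Thus $\Phi$ is lax $\bE_k$-monoidal. Since $\Phi(h_0)=R$, it lifts to a lax $\bE_{k-1}$-monoidal functor to graded $R$-modules, which preserves colimits. The module $\Phi(h_a)=\bigoplus_{n\in N}S_{n-a}$ is free on any homogeneous unit of weight $-a$. Products of units are units, so the functor is strong monoidal. This proves (i), and (ii) follows from \S\ref{ss:facts}(a).

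The maps $\Phi(h_a)\to\Phi(h_b)$ are multiplications by elements that become units in $S$. Hence $\Perf^{\gr}(S)\simeq\Perf^{\gr}(S)[N^{-1}]$, which gives the functor in (iii). Since $S=\colim_a\Phi(h_a)$, it also follows that $S\otimes_RS\simeq S$. By (ii), the functor induces $S\to S\otimes_RS$ on graded endomorphisms of the generator, so it is an equivalence.
\end{proof}

Forgetting the grading, we define for every $\cA_N$-module $\cD$
\[\cD_A=\Perf(A)\otimes_{\Perf(\bS[M])}\Perf(R)\otimes_{\cA_N}\cD.\]
This construction preserves colimits and Karoubi sequences. If $\cD$ is a commutative $\cA_N$-algebra, we form the bar constructions in $\bE_{k-2}$-monoidal categories, so that $\cD_A$ is $\bE_{k-2}$-monoidal. We have $(\Sp^\omega)_A=\Perf(A[M^{-1}])$, and $(\cA_N)_A=\Perf(A)$ if $M$ is $\pi_0$-replete.

\subsection{Exact maps of ordered groups}
An \emph{ordered group} is an abelian group $Q$ with a submonoid $Q_+$. We write $q\le q'$ if $q'-q\in Q_+$, and view this preorder as a symmetric monoidal category. We call $Q$ \emph{fine} if $Q$ and $Q_+$ are finitely generated. A homomorphism $e\colon P\to Q$ is \emph{exact} if $e^{-1}(Q_+)=P_+$, that is, if it is a fully faithful functor.

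Exact maps are stable under pushout along any map $f\colon P\to P'$ of ordered groups. Indeed, the pushout is $Q\oplus_PP'$, ordered by the image of $Q_+\oplus P'_+$. If $p'\in P'$ is non-negative there, then $(0,p')=(q,p'')+(-e(p),f(p))$ for some $p\in P$ and $q,p''\ge0$. Then $e(p)=q$ forces $p\ge0$, and so $p'\ge0$.

\begin{construction}
For a fine monoid $L$, let $\Ex(L)$ be the category of fine ordered groups $Q$ with an exact map $(L^{\gp},L)\to Q$. We omit this map from the notation. Let $I_N$ be the category of pairs $(L,Q)$, where $L$ is a fine monoid with a homomorphism to $N$ and $Q\in\Ex(L)$. We take the monoids and groups from fixed skeleta, so that $I_N$ is small and functorial in $N$. It has finite coproducts, given by direct sums. Put
\[F_N(L,Q)=\cA_N\otimes_{\cA_L}\cP(Q).\]
By exactness, $F_N$ is a diagram of extensions of $\cA_N$. Let $\cW_N$ be the extension that Proposition~\ref{prop:realize} associates with it.
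\end{construction}

Stability under pushout makes $(L,Q)\mapsto L$ a cocartesian fibration. A colimit over $I_N$ can therefore be computed first over $Q\in\Ex(L)$ and then over the sifted category of fine monoids $L\to N$.

\begin{lemma}\label{lem:charts}
The maps $\colim_LL\to N$ and $\colim_LL^{\gp}\to\Gamma$ are equivalences.
\end{lemma}
\begin{proof}
The fiber of $L\to N$ over $n$ is corepresented by $n\colon\bN\to N$, which gives the first claim. The second follows because group completion of $\bE_\infty$-spaces preserves sifted colimits and agrees with the algebraic group completion on discrete commutative monoids~\cite[Proposition~Q.1]{FM94}.
\end{proof}

\section{The category of logarithmic modules}\label{sec:modules}

\subsection{Log \texorpdfstring{$\THH$}{THH} as a colimit}
The reason for introducing $I_N$ is the following calculation, which takes place one simplicial degree at a time.

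\begin{proposition}\label{prop:thh}
There is a natural equivalence
\[\colim_{(L,Q)\in I_N}\THH(F_N(L,Q)_A)\simeq\THH(A,M)\]
of cyclotomic $\bE_{k-2}$-algebras over $\THH(A)$.
\end{proposition}
\begin{proof}
Put $S_L=S|_{L^{\gp}}$ and $R_L=S|_L$. Lemma~\ref{lem:Phi} applies to these graded rings, naturally in $L$. Let $\cC_{L,Q}=\Perf(R_L)\otimes_{\cA_L}\cP(Q)$. By Lemma~\ref{lem:basechange} it suffices to construct an equivalence
\begin{equation}\label{eq:goal}
\colim_{(L,Q)}\ \THH(R)\otimes_{\THH(R_L)}\THH(\cC_{L,Q})\longrightarrow\THH(S)|_N
\end{equation}
of cyclotomic $\bE_{k-2}$-algebras over $\THH(R)$.

The category $\cC_{L,Q}$ is generated by the objects $[q]=R_L\otimes h_q$. By Lemma~\ref{lem:Phi}(ii) their $L^{\gp}$-graded mapping spectra are
\begin{equation}\label{eq:maps}
\map([q],[q'])=\bigoplus_{\gamma\in L^{\gp},\ q\le q'+\gamma}S_\gamma.
\end{equation}
The map $Q\to0$ induces a graded monoidal functor $\cC_{L,Q}\to\Perf(S_L)$, which on~\eqref{eq:maps} is the inclusion into $S_L$. In weight $w$ and simplicial degree $n$, the cyclic bar construction on the objects $[q]$ is
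\[\bigoplus_{\gamma_0+\dots+\gamma_n=w}\bS[Z_\gamma(Q)]\otimes S_{\gamma_0}\otimes\dots\otimes S_{\gamma_n},\]
where $Z_\gamma(Q)$ is the set of families $(q_i)_{i\in\bZ/(n+1)}$ with $q_i\le q_{i+1}+\gamma_i$ for all $i$. The map to the cyclic bar construction of $S_L$ collapses each $Z_\gamma(Q)$ to a point.

Adding the inequalities gives $0\le w$ in $Q$. By exactness, $Z_\gamma(Q)$ is empty unless $w\in L$. Suppose that $w\in L$. Consider the group $L^{\gp}\oplus\bZ\{q_0,\dots,q_n\}$, ordered by the monoid generated by $L$ and the elements $q_{i+1}+\gamma_i-q_i$. The formula $q_i\mapsto-(\gamma_0+\dots+\gamma_{i-1})$ defines an order preserving retraction onto $L^{\gp}$. Hence this ordered group lies in $\Ex(L)$, where it corepresents $Z_\gamma$. It follows that $\colim_QZ_\gamma(Q)$ is contractible.

The graded cyclotomic spectra concentrated in weights in $L$ form a symmetric monoidal subcategory. Because $pL\subseteq L$, restriction to $L$ is right adjoint to its inclusion. So $\THH(\cC_{L,Q})\to\THH(S_L)$ factors uniquely through $\THH(S_L)|_L$, compatibly with all structure and naturally in $(L,Q)$. We have shown that
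\[\colim_{Q\in\Ex(L)}\THH(\cC_{L,Q})\xrightarrow{\ \simeq\ }\THH(S_L)|_L.\]

Composing with $\THH(S_L)|_L\to\THH(S)|_N$ defines~\eqref{eq:goal}. In simplicial degree $n$, the source of this last map is a sum indexed by $L\times(L^{\gp})^n$, whose summands are pulled back from $N\times\Gamma^n$. Lemma~\ref{lem:charts} and siftedness give $\colim_L\THH(S_L)|_L\simeq\THH(S)|_N$. They likewise give $\colim_LR_L\simeq R$, and hence $\colim_L\THH(R_L)\simeq\THH(R)$. Relative tensor products commute with sifted colimits, so~\eqref{eq:goal} is an equivalence.
\end{proof}

\subsection{The definition}
We cut down $\cW_N$ so that it becomes trivial upon inverting $N$.

\begin{lemma}\label{lem:generic}
The unit $\Sp^\omega\to\cW_N[N^{-1}]$ is fully faithful and a motivic equivalence.
\end{lemma}
\begin{proof}
It is a base change of the fully faithful functor $\cA_N\to\cW_N$. We have $F_N(L,Q)[N^{-1}]\simeq\cP(Q')$, where $Q'$ is $Q$ ordered by $Q_++L^{\gp}$. Indeed, on both sides the mapping spectra between generators are the filtered colimits $\colim_{a\in T_L}\map_{\cP(Q)}(h_q,h_{q'+a})$.

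For a preorder $Y$, the inclusion of the maximal subgroupoid induces an equivalence $Y^{\simeq}\otimes E(\Sp^\omega)\to E(\cP(Y))$. For finite $Y$ this holds because the representables give a semiorthogonal decomposition, and the general case follows by filtered colimits. Therefore $E(\cW_N[N^{-1}])\simeq X\otimes E(\Sp^\omega)$ for a based space $X$ independent of $E$, with the unit given by the base point.

Apply Proposition~\ref{prop:thh} to the pre-log ring $(\bS,N)$ given by the augmentation $\bS[N]\to\bS$. We obtain
\[\bS[X]\simeq\THH(\cW_N[N^{-1}])\simeq\bS\otimes_{\bS[B^{\cy}N]}\bS[B^{\rep}N].\]
The last term is $\bS$, since both $\bS[B^{\cy}N]$ and $\bS[B^{\rep}N]$ become $\bS[B^{\cy}\Gamma]$ upon inverting $N$. So $X$ is stably contractible.
\end{proof}

\begin{definition}
Let $\cV_N\subseteq\cW_N$ be the full subcategory of objects whose image in $\cW_N[N^{-1}]$ lies in $\Sp^\omega$. The category of \emph{perfect logarithmic modules} is $\Perf(A,M)=(\cV_N)_A$.
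\end{definition}

The subcategory $\cV_N$ contains $\cA_N$ and is closed under tensor products and duals, so it is an extension of $\cA_N$. It satisfies $\cV_N[N^{-1}]=\Sp^\omega$. The Karoubi quotients $\cV_N\to\Sp^\omega$ and $\cW_N\to\cW_N[N^{-1}]$ have the same kernel. By Lemma~\ref{lem:generic}, $\cV_N\to\cW_N$ is thus a motivic equivalence, and
\begin{equation}\label{eq:EV}
E(\cV_N)\simeq\colim_{(L,Q)\in I_N}E(F_N(L,Q))
\end{equation}
for every localizing invariant $E$ of $\Cat_{\cA_N}$.

\begin{proof}[Proof of Theorem~\ref{thm:modules}]
Part (i) follows from~\eqref{eq:EV} and Proposition~\ref{prop:thh}. Part (ii) follows by applying $(-)_A$ to $\cA_N\to\cV_N\to\Sp^\omega$. For $k=\infty$ the category $\Perf(A,M)$ is generated by dualizable objects, which gives (iii).

For (iv) we have $M=N$, and by naturality we may take $A=\bS[N]$. Now $\Phi\colon\cA_L\to\Perf^{\gr}(\bS[L])$ is an equivalence, under which shifts of weight act by translations. Hence $\cC_{L,Q}=\cP(O_{L,Q})$, where $O_{L,Q}$ is the symmetric monoidal category with object set $Q$ whose morphisms $q\to q'$ are the $\gamma\in L^{\gp}$ with $q\le q'+\gamma$. Let $X_{L,Q}\subseteq O_{L,Q}$ be the groupoid of morphisms with $q=q'+\gamma$. The projection $X_{L,Q}\to BL^{\gp}$ has as fiber the set $Q$, which is corepresented on $\Ex(L)$ by $L^{\gp}\oplus\bZ$. With Lemma~\ref{lem:charts} this gives equivalences of $\bE_\infty$-spaces
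\[\colim_{(L,Q)}X_{L,Q}\simeq B\Gamma\simeq BN.\]
The assembly maps $\bS[X_{L,Q}]\to K(\cP(X_{L,Q}))$, followed by the maps to $K(F_N(L,Q)_A)$, therefore define an $\bE_\infty$-map $\bS[BN]\to K(A,N)$ by~\eqref{eq:EV}.

The trace is lax symmetric monoidal~\cite{BGT14}. For a space $X$, the composite $\bS[X]\to K(\cP(X))\to\THH(\cP(X))=\bS[X^{S^1}]$ is thus a lax symmetric monoidal transformation. It is the inclusion of the constant loops, because $\bS[-]$ is the initial lax symmetric monoidal functor from spaces to spectra. Constant loops in $X_{L,Q}$ have weight zero. So the composite of our map with the trace and~\eqref{eq:goal} is induced by the $\bE_\infty$-maps
\[X_{L,Q}\to BL^{\gp}\to B\Gamma=\{0\}\times B\Gamma\subseteq B^{\rep}(N).\]
The last inclusion is the definition of $\dlog$.
\end{proof}

\subsection{A monoid that is not \texorpdfstring{$\pi_0$}{pi0}-replete}
Write $\THH'(A,M)$ for log $\THH$ as defined in~\cite{RSS15}.

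\begin{proposition}\label{prop:counter}
There is a pre-log $\bE_\infty$-ring for which the equivariant map $\rho\colon\THH(A)\to\THH'(A,M)$ is not cyclotomic for any cyclotomic structure on its target. In particular, $\rho$ is not induced by an exact functor out of $\Perf(A)$.
\end{proposition}
\begin{proof}
Let $A=\bS[\coprod_nB\Sigma_n]$ be the free $\bE_\infty$-ring on a class $x$ of degree zero. Let $M$ be $\coprod_nB\Sigma_n$ with an absorbing element adjoined, trivially graded. Then $\bS[M]\simeq A\times\bS$, and we use the projection to $A$. Since $M^{\gp}$ is contractible, $M\times_{M^{\gp}}B^{\cy}(M^{\gp})$ is $M$ with trivial circle action. Thus $\rho$ is the augmentation $\THH(A)\to A$.

A compatible Frobenius $\varphi\colon A\to A^{tC_2}$ must be homotopic to the composite $A\to\THH(A)\to\THH(A)^{tC_2}\to A^{tC_2}$, which is the Tate-valued Frobenius~\cite[\S IV.2]{NS18}. So $\varphi(x)$ is the image of the total square $\bS[B\Sigma_2]\to A$. Put $H=H\bF_2\otimes A$. The image of $\varphi(x)$ in $\pi_0H^{tC_2}=\prod_iH_i(A;\bF_2)s^i$ is $\sum_ie_is^i$, where $e_i$ generates $H_i(B\Sigma_2;\bF_2)$.

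Since $\varphi$ is equivariant for the trivial action on $A$, this class lifts to $(H^{tC_2})^{h\bT/C_2}$. That spectrum is $H^{t\bT}$ by~\cite[Lemma~II.4.2]{NS18}, and classes from $H^{t\bT}$ involve only even powers of $s$. This contradicts $e_1\ne0$.
\end{proof}

\section{Localization sequences}\label{sec:loc}
In this section $M$ has a valuation $v$ of rank $r$. Thus $M$ is $\pi_0$-replete and $N=v^{-1}(\bN^r)$.

\subsection{The residue cube}\label{ss:fil}
Let $\Fil=\cA_{\bN}=\cP(\bZ,\le)$. On presheaves that vanish at positive integers, evaluation at $0$ is symmetric monoidal and has a fully faithful right adjoint, namely extension by zero. Algebras and modules concentrated at $0$ are therefore determined by their values there. In particular, $C=\cof(h_{-1}\to h_0)$, which is $\bS$ concentrated at $0$, is a commutative algebra. Put $\Gr=\Perf_{\Fil}(C)$. Since $C$ is compact, restriction of scalars is a $\Fil$-linear functor $\Gr\to\Fil$.

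\begin{construction}\label{con:cube}
The $r$-fold tensor power of the arrow $\Gr\to\Fil$ is a cube $\{\cB_J\}$, where $\cB_J$ has the factor $\Gr$ in the positions $s\in J$. It is a cube of $\cA_N$-modules through $v\colon\cA_N\to\Fil^{\otimes r}$. We put $\cC_J=(\cB_J)_A$.
\end{construction}

We compare $\cV_N$ with this cube by means of the simplicial ordered set
\[Y_n=\{(a_0,\dots,a_n)\in\bZ^{n+1}\mid a_0\le\dots\le a_n\le a_0+1\}.\]
It has the componentwise order and the diagonal $\bZ$-action. Faces delete coordinates and degeneracies repeat them. As $Y_n\cong\frac1{n+1}\bZ$, the category $\cP(Y_n)$ models a root stack. The decomposition in the next proof is the familiar one for root stacks (compare~\cite{SST}), arranged as in Waldhausen's relative $S_\bullet$-construction.

\begin{lemma}\label{lem:roots}
For a localizing invariant $E$ of $\Cat_{\Fil}$ there is an equivalence $|E(\cP(Y_\bullet))|\simeq\cof(E(\Gr)\to E(\Fil))$ under $E(\Fil)$, natural in $E$.
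\end{lemma}
\begin{proof}
Let $y_j\in Y_n$ have its last $j$ coordinates equal to $1$ and the others $0$. Then $Y_n$ is the chain
\[\dots<y_0<y_1<\dots<y_n<y_0+1<\cdots.\]
For $1\le j\le n$, the presheaf $g_j=\cof(h_{y_0}\to h_{y_j})$ has value $\bS$ at $y_1,\dots,y_j$ and vanishes elsewhere. For $a\in\bZ$ we get $\map(h_{y_0+a},g_j)=0$ and $\map(h_a\otimes g_i,g_j)=g_j(y_i+a)$. The latter is $\bS$ if $a=0$ and $i\le j$, and is zero otherwise.

Let $\cG\subseteq\cP(Y_1)$ be the submodule generated by $g=g_1$. The $n$ degeneracy maps $Y_1\to Y_n$ are order embeddings, and send $g$ to $g_1,\dots,g_n$. The calculation above shows that $\cP(Y_0)$ and these $n$ copies of $\cG$ form a semiorthogonal decomposition of $\cP(Y_n)$. Hence the natural map of simplicial objects
\[(\Delta^1\otimes E(\cG))\amalg_{\partial\Delta^1\otimes E(\cG)}E(\Fil)\longrightarrow E(\cP(Y_\bullet))\]
is an equivalence in every degree. The face $d_1$ vanishes on $\cG$, so the realization is the cofiber of $d_0\colon E(\cG)\to E(\Fil)$.

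The generator $h_{-1}\otimes g$ of $\cG$ has endomorphism algebra $\bS$ concentrated at $0$, and $d_0$ sends it to $C$. By \S\ref{ss:facts}(b) and \S\ref{ss:fil}, this identifies $d_0\colon\cG\to\Fil$ with $\Gr\to\Fil$.
\end{proof}

For $\mathbf n\in(\Delta^{\op})^r$ put $Y_{\mathbf n}=Y_{n_1}\times\dots\times Y_{n_r}$, with $\Gamma$ acting through $v$.

\begin{proposition}\label{prop:compare}
For a localizing invariant $E$ of $\Cat_{\cA_N}$ there is an equivalence $E(\cV_N)\simeq\colim_{\mathbf n}E(\cP(Y_{\mathbf n}))$ under $E(\cA_N)$, natural in $E$.
\end{proposition}
\begin{proof}
Let $H\subseteq\Gamma$ be a finitely generated subgroup with $v(H)=v(\Gamma)$. The monoid $L=N\cap H$ is fine by Gordan's lemma. Since $v(L)=v(N)$, we have $L^{\gp}=H$, and $T_L\to T_N$ is an equivalence. Every map from a fine monoid to $N$ factors uniquely through all sufficiently large such $L$, so they form a filtered cofinal family. By~\eqref{eq:EV} it suffices to show, for each of them, that the projections
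\begin{equation}\label{eq:zigzag}
\colim_{Q\in\Ex(L)}E(\cP(Q))\longleftarrow\colim_{Q,\mathbf n}E(\cP(Q\times Y_{\mathbf n}))\longrightarrow\colim_{\mathbf n}E(\cP(Y_{\mathbf n}))
\end{equation}
are equivalences. These maps are natural in $L$, and the diagonal makes them maps under $E(\cA_L)$.

Define an \emph{$L$-preorder} to be a preordered set with a monotone $H$-action such that $y\le y+l$ for $l\in L$. These form a locally finitely presentable category, on which $E\circ\cP$ is defined and preserves filtered colimits. By Lemma~\ref{lem:kan} we may replace $E\circ\cP$ in~\eqref{eq:zigzag} by $\Hom(X,-)$, where $X$ has generators $x_1,\dots,x_m$ and finitely many relations $x_i\le x_j+\gamma$ or $x_i=x_j+\gamma$. Then~\eqref{eq:zigzag} becomes $U\leftarrow U\times U'\to U'$, with
\[U=\colim_Q\Hom(X,Q),\qquad U'=\colim_{\mathbf n}\Hom(X,Y_{\mathbf n}).\]
We show that $U$ and $U'$ are both empty or both contractible.

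Draw an edge from $i$ to $j$ labeled $\gamma$ for each inequality $x_i\le x_j+\gamma$, counting an equation as two inequalities. If the labels of some directed cycle have sum $w\notin L$, then $x\le x+w$ for some $x\in X$. This is impossible in $Q$ and in $Y_{\mathbf n}$, so $U$ and $U'$ are empty.

Suppose that all cycles have sum in $L$. For $1\le s\le r$, let $\Pi_s$ be the set of $f\in\bZ^m$ with $f_i\le f_j+v_s(\gamma)$ for all edges. It is non-empty: since no cycle has negative $v_s$-length, we can let $f_i$ be the least $v_s$-length of a path starting at $i$. Thus $X$ maps to $\bZ^r$. Consequently the ordered group under $H$ with the same generators and relations as $X$ maps to $\bZ^r$ under $H$. Since $v\colon H\to\bZ^r$ is exact, this ordered group lies in $\Ex(L)$. It corepresents $\Hom(X,-)$, so $U$ is contractible.

For $\Pi\subseteq\bZ^m$, let $\mathcal K(\Pi)$ be the simplicial set of chains $f^0\le\dots\le f^n\le f^0+1$ in $\Pi$. Then $U'=\prod_s|\mathcal K(\Pi_s)|$. The set $\Pi_s$ is closed under pointwise minima and addition of constants. It is the filtered union of its subsets $\Pi^{g,b}=\{f\mid g\le f\le g+b\}$, where $g\in\Pi_s$ and $b\in\bN$. For $b>0$, the map $\lambda(f)=\min(f,g+b-1)$ retracts $\Pi^{g,b}$ onto $\Pi^{g,b-1}$. For every chain in $\Pi^{g,b}$ we have
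\[\lambda f^0\le\dots\le\lambda f^i\le f^i\le\dots\le f^n\le\lambda f^0+1,\]
which defines a simplicial homotopy from $\lambda$ to the identity. As $\Pi^{g,0}$ is a point, each $\mathcal K(\Pi^{g,b})$ is contractible. Hence so is $U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
We have $\cP(Y_{\mathbf n})=\bigotimes_s\cP(Y_{n_s})$. Apply Proposition~\ref{prop:compare}, and then Lemma~\ref{lem:roots} in each simplicial direction. This gives $E(\cV_N)\simeq\tcof_JE(\cB_J)$ for every localizing invariant of $\Cat_{\cA_N}$. The first claim is the case of the invariant $\cD\mapsto E(\cD_A)$. For $E=K$ or $\THH$ this invariant takes values in $E(A)$-modules, so the equivalence is one of modules.

If $v$ is surjective, then $\cA_N\simeq\Fil^{\otimes r}$. The category $\cB_J$ consists of the compact modules over the external product of copies of $C$, for $s\in J$, and of $h_0$, for $s\notin J$. The functor $\Phi$ sends this algebra to the sum of the $S_\gamma$ with $\gamma\in N$ and $v_s(\gamma)=0$ for $s\in J$. That sum is $\bS[M_J]$, and its unit $\bS[M]\to\bS[M_J]$ collapses the other weights. The second claim follows by base change.
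\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rankone}]
Take $v=\deg/d$ in Theorem~\ref{thm:cube}, and recall that $A/(M_{>0})$ is defined as $A\otimes_{\bS[M]}\bS[M_{\{1\}}]$ in our notation. For the last assertion, use naturality for $E(\cD_A)\to E(\cD[N^{-1}]_A)$, together with $\Gr[N^{-1}]=0$ and $\cV_N[N^{-1}]=\Sp^\omega$.
\end{proof}

\subsection{Log regular rings}
Let $A$ be an ordinary noetherian ring and $N\to A$ a map from a fine saturated monoid with $N^{\gp}$ torsion free. Suppose that it defines a log regular log scheme in the sense of Kato~\cite{Kat94}. We use two of Kato's results. First, $A$ is Tor-independent over $\bZ[N]$ from $\bZ[\mathfrak a]$ for every ideal $\mathfrak a\subseteq N$~\cite[(6.1)]{Kat94}. Second, a fine saturated log scheme that is log smooth over a log regular one is log regular~\cite[(8.2)]{Kat94}.

\begin{corollary}\label{cor:logreg}
In this situation $K(A,N)\to K(A[N^{-1}])$ is an equivalence. Hence the cyclotomic trace of $\Perf(A,N)$ is an $\bE_\infty$-map $K(A[N^{-1}])\to\TC(A,N)$.
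\end{corollary}
\begin{proof}
Let $v$ be given by the facets of $N$, and put
\[N'=\{(\gamma,a)\in\Gamma\times\bZ^r\mid v(\gamma)+a\ge0\}\cong\Gamma\times\bN^r.\]
Let $t_s\in N'$ be the $s$-th basis vector of $\bZ^r$. By Lemma~\ref{lem:Phi}(ii), $\cC_\emptyset$ is the category of perfect $\bZ^r$-graded modules over $B=A\otimes_{\bZ[N]}\bZ[N']$. Likewise $\cC_J$ corresponds to the derived quotient of $B$ by the $t_s$ with $s\in J$.

Each graded piece of $N'$ is a translate of an ideal of $N$, so $B$ is discrete. The map $\Gamma\to\Gamma\times\bZ^r$ is injective with free cokernel. Thus $(B,N')$ is log smooth over $(A,N)$, and is log regular. For the monoid $\Gamma\times\bN^r$ this means that $B$ is regular and that, at each prime, the non-invertible $t_s$ form part of a regular system of parameters. So the derived quotients above are ordinary regular rings.

It follows that $K(\cC_J)$ is the $K$-theory of finitely generated graded modules over $B/(t_s\mid s\in J)$. Quillen's d\'evissage and localization theorems~\cite[\S5]{Qui73}, applied once for each $s$, show that inverting all the $t_s$ does not change the total cofiber of the cube $K(\cC_J)$. Inverting the $t_s$ is the same as inverting $N$. By Theorem~\ref{thm:cube}, the induced map of total cofibers is $K(A,N)\to K(A[N^{-1}])$.
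\end{proof}

\section{The proof of Proposition~\ref{prop:realize}}\label{sec:proof}
We construct $G$ by attaching free rigid algebras. Let $\Rig(\cD)$ be the free rigid commutative $\cA$-algebra on a module $\cD$. Put $Z(\cD)=\Rig(\cD)(\one,\one)$ and $\cD^\pm=\cD\oplus\cD^{\op}$, where $\cA$ acts on $\cD^{\op}$ through duality. There is a linear functor $\cD^\pm\to\Rig(\cD)$ sending $(x,y)$ to $x\oplus y^\vee$.

Let $\cD\subseteq\cD'$ be a full submodule and put $\cR=\Rig(\cD')$. Let $\cR_n\subseteq\cR$ be the submodule generated by tensor products of any number of objects of $\cD^\pm$ and at most $n$ objects of $\cD'^\pm$. Then $\cR_0$ is a rigid subalgebra, and $\cR$ is the union of the $\cR_0$-modules $\cR_n$. Write $\Sym^n\cQ=(\cQ^{\otimes n})_{h\Sigma_n}$, formed in $\Cat_\cA$. The next result is proved in the Appendix.

\begin{proposition}\label{prop:filtration}
There are equivalences, natural in the pair $\cD\subseteq\cD'$,
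\begin{enumerate}[(i)]
\item $\Rig(\cD)\otimes_{\Perf_\cA(Z(\cD))}\Perf_\cA(Z(\cD'))\simeq\cR_0$ of commutative algebras, and
\item $\cR_0\otimes_\cA\Sym^n((\cD'/\cD)^\pm)\simeq\cR_n/\cR_{n-1}$ of $\cR_0$-modules, for $n\ge1$.
\end{enumerate}
\end{proposition}

For an $I$-diagram $G$ of rigid algebras, write $G(\infty)=\colim_IG$. Call $G$ \emph{good} if all $G(j)$, including $G(\infty)$, are extensions of $\cA$ and $\colim_IE(G(j))\simeq E(G(\infty))$ for every localizing invariant $E$. The constant diagram $\cA$ is good, and filtered colimits of good diagrams are good.

A \emph{lifting problem} for a map $p\colon G\to F$ consists of $i\in I$, a full submodule $\cD\subseteq\cD'$, and linear functors $\cD\to G(i)$ and $\cD'\to F(i)$ forming a commutative square with $p$.

\begin{lemma}\label{lem:attach}
Given a good diagram $G$ over $F$ and a set of lifting problems, there is a natural factorization $G\to G'\to F$ such that $G'$ is good and each problem has a specified solution $\cD'\to G'(i)$.
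\end{lemma}
\begin{proof}
Consider first a single problem. It gives algebra maps $\Rig(\cD)\to G(i)$ and $\cR\to F(i)$. Since $G(i)$ and $F(i)$ are extensions, $p$ induces an equivalence on endomorphisms of the unit. By Proposition~\ref{prop:filtration}(i) and \S\ref{ss:facts}(b), the first map therefore extends uniquely to a map $\cR_0\to G(i)$ over $F(i)$. Put $U_j=I(i,j)$ and
\[G'(j)=G(j)\otimes_{\cR_0^{\otimes U_j}}\cR^{\otimes U_j}.\]
This is the pushout along the map of free diagrams generated by $\cR_0\to\cR$ at $i$. So it maps to $F$ and solves the problem, and the same formula gives $G'(\infty)$ if we put $U_\infty=*$.

For a set $U$, we have $\cR^{\otimes U}=\Rig(\bigoplus_U\cD')$. By \S\ref{ss:facts}(a), $\cR_0^{\otimes U}$ is a full subcategory of it, and it has the same generators as the zeroth filtration stage for the pair $\bigoplus_U\cD\subseteq\bigoplus_U\cD'$. So the two agree. Base change from the rigid algebra $\cR_0^{\otimes U}$ preserves Karoubi sequences. Proposition~\ref{prop:filtration}(ii) thus gives an exhaustive filtration of $G'(j)$ by full submodules. It begins with $G(j)$ and has quotients
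\[G(j)\otimes_\cA\Sym^n\bigl(\textstyle\bigoplus_{U_j}\cQ\bigr),\qquad\cQ=(\cD'/\cD)^\pm,\]
naturally in $j$, including $j=\infty$. In particular, each $G'(j)$ is an extension.

It remains to check the colimit condition on each quotient. Since $I$ is sifted, we may let the two occurrences of $j$ vary independently. Since $G$ is good, the colimit of $E$ of the quotients is then $\colim_j\Psi(U_j)$, where
\[\Psi(U)=E\bigl(G(\infty)\otimes_\cA\Sym^n(\textstyle\bigoplus_U\cQ)\bigr).\]
We must show that $\colim_j\Psi(U_j)\to\Psi(*)$ is an equivalence. The functor $\Psi$ preserves filtered colimits of sets, so by Lemma~\ref{lem:kan} we may replace it by $U\mapsto U^m$. The functor $j\mapsto U_j^m$ is corepresented by the coproduct of $m$ copies of $i$, so its colimit is contractible. Hence $G'$ is good.

For a set of problems, take the tensor product over $G$ of the diagrams just constructed. It is a filtered colimit of finitely iterated single attachments, and so it is good.
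\end{proof}

We also need an interval, obtained in the manner of the mapping cylinders of~\cite{RSW25}. Let $\bI$ be the category of spans $y_0\leftarrow x\to y_1$ of spectra with $x$ compact and $y_0,y_1$ being $\aleph_1$-compact. The objects
\[e_0=(\bS\xleftarrow{=}\bS\to0),\qquad e_1=(0\leftarrow\bS\xrightarrow{=}\bS)\]
represent the functors $\map(y_0,\bS)$ and $\map(y_1,\bS)$. They therefore define a fully faithful functor $\Sp^\omega\oplus\Sp^\omega\to\bI$. Evaluation at $x$ is a Karoubi quotient $\bI\to\Sp^\omega$, since it has a fully faithful right adjoint. Its kernel has countable sums, and hence an Eilenberg swindle. So $\cD\otimes\bI\to\cD$ is a motivic equivalence for every module $\cD$. Its sections $-\otimes e_0$ and $-\otimes e_1$ consequently induce homotopic maps on every localizing invariant.

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
Let $G_0$ be the constant diagram $\cA$. Obtain $G_1$ by applying Lemma~\ref{lem:attach} to the problems given by $0\subseteq F(i)$ and the identity of $F(i)$, for all $i$. This provides linear sections $s_i\colon F(i)\to G_1(i)$ of $p_i$, and hence sections at all later stages.

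Given $G_n$ with $n\ge1$, obtain $G_{n+1}$ from the following problems, one for each $i$. With $\cD=G_n(i)$, take the inclusion $\cD\oplus\cD\subseteq\cD\otimes\bI$ and the functors
\[(\mathrm{id},s_ip_i)\colon\cD\oplus\cD\to G_n(i),\qquad\cD\otimes\bI\to\cD\xrightarrow{p_i}F(i).\]
The diagram $G=\colim_nG_n$ is good, which proves (ii) and (iii). No choices were made, so it is natural in $(\cA,I,F)$.

By construction, $E(G_n(i))\to E(G_{n+1}(i))$ is homotopic to $E(s_i)E(p_i)$. Let $X_n$ be the cofiber of the split inclusion $E(s_i)\colon E(F(i))\to E(G_n(i))$. Then each map $X_n\to X_{n+1}$ is null, so $\colim_nX_n=0$. Thus $E(F(i))\to E(G(i))$ is an equivalence, and so is its retraction $E(p_i)$. This proves (i).
\end{proof}

\appendix
\section{Free rigid algebras}
The duality on $\cD^\pm$ given by $(x,y)^*=(y,x)$ corresponds to passage to duals in $\Rig(\cD)$. Put $\langle e,e'\rangle=\cD^\pm(e^*,e')$. The functor $\cD^\pm\to\Rig(\cD)$ induces natural maps
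\begin{equation}\label{eq:cup}
\langle e,e'\rangle\otimes\one\to e\otimes e'
\end{equation}
in $\Ind\Rig(\cD)$. We extend the pairing and these maps to $\Ind(\cD^\pm)$ by filtered colimits. A \emph{matching} of a finite set is a set of disjoint two-element subsets. It is \emph{perfect} if these cover the set.

\begin{lemma}\label{lem:wick}
For $e_1,\dots,e_m\in\Ind(\cD^\pm)$, the maps~\eqref{eq:cup} induce an equivalence
\[Z(\cD)\otimes\bigoplus_{\pi\ \mathrm{perfect}}\ \bigotimes_{\{i<j\}\in\pi}\langle e_i,e_j\rangle\xrightarrow{\ \simeq\ }\Rig(\cD)(\one,e_1\otimes\dots\otimes e_m).\]
\end{lemma}
\begin{proof}
Both sides commute with filtered colimits in the $e_i$ and in $\cD$, and are additive in each $e_i$. By passing to retracts, we may assume that $\cD=\Perf_\cA(B)$ with generator $x$, and that each $e_i$ is $x$ or $x^*$. The claim is then that
\begin{equation}\label{eq:wick}
Z(\cD)\otimes\bigoplus_{\Bij(U,U')}B^{\otimes U}\to\Rig(\cD)(x^{\otimes U},x^{\otimes U'})
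\end{equation}
is an equivalence for finite sets $U$ and $U'$.

By the one-dimensional cobordism hypothesis~\cite{Lur09,Har12}, the oriented cobordism category $\mathrm{Cob}$ is the free symmetric monoidal $\infty$-category on a dualizable object $x$. Put $\cF=\cA\otimes\cP(\mathrm{Cob})$. Separating the intervals of a cobordism from its closed components gives an equivariant equivalence
\[\cF(x^{\otimes U},x^{\otimes U'})\simeq\bigoplus_{\Bij(U,U')}\cF(\one,\one).\]
Let $\Lambda$ be left adjoint to the functor that sends a commutative algebra $D$ in $\Ind\cF$ to the algebra $\cF(x,D\otimes x)$ in $\Ind\cA$. The universal properties in \S\ref{ss:facts}(b) give $\Rig(\cD)=\Perf_\cF(\Lambda B)$. So the target of~\eqref{eq:wick} is $\cF(x^{\otimes U},\Lambda B\otimes x^{\otimes U'})$, and both sides preserve sifted colimits in $B$.

We may therefore assume that $B=\bigoplus_nV^{\otimes n}$ is free. Then $\Lambda B$ is the free commutative algebra on $V\otimes x\otimes x^\vee$. With $\underline n=\{1,\dots,n\}$, the target becomes
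\[\cF(\one,\one)\otimes\bigoplus_{n\ge0}\Bigl(\bigoplus_{\Bij(U\sqcup\underline n,\,U'\sqcup\underline n)}V^{\otimes n}\Bigr)_{h\Sigma_n}.\]
By iteration, a bijection $U\sqcup\underline n\to U'\sqcup\underline n$ decomposes uniquely into paths from $U$ through $\underline n$ to $U'$, and cycles in $\underline n$. The cycles and $\cF(\one,\one)$ contribute $Z(\cD)$, as the case $U=U'=\emptyset$ shows. The paths have no automorphisms, and contribute a bijection $U\to U'$ and a factor $\bigoplus_nV^{\otimes n}=B$ for each element of $U$. Composition of endomorphisms of $x$ concatenates paths, so this decomposition is the map~\eqref{eq:wick}.
\end{proof}

The next argument adapts the construction of standard modules over Brauer categories, in which diagrams containing a cup are divided out.

\begin{proof}[Proof of Proposition~\ref{prop:filtration}]
The natural functor in (i) hits a set of generators. On mapping objects between tensor products of objects of $\cD^\pm$ it is an equivalence, by Lemma~\ref{lem:wick} for $\cD$ and for $\cD'$. This proves (i).

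Put $\cQ=(\cD'/\cD)^\pm$. Multiplication $\cR_0\otimes_\cA(\cD'^\pm)^{\otimes n}\to\cR_n/\cR_{n-1}$ is $\Sigma_n$-invariant, and vanishes when one of the last $n$ factors lies in $\cD^\pm$. It thus induces a natural $\cR_0$-linear functor
\[\theta\colon\cR_0\otimes_\cA\Sym^n\cQ\to\cR_n/\cR_{n-1}\]
whose image generates. We show that $\theta$ is fully faithful. Since $\cR_0$ is rigid, it suffices to consider maps from $W=c\otimes f_1\otimes\dots\otimes f_n$ to $X=e_1\otimes\dots\otimes e_n$, where $c$ is a tensor product of objects of $\cD^\pm$ and $e_i,f_i\in\cD'^\pm$. In the source of $\theta$ the mapping object is
\begin{equation}\label{eq:source}
\cR(c,\one)\otimes\bigoplus_{\sigma\in\Sigma_n}\bigotimes_i\cQ(f_i,e_{\sigma(i)}).
\end{equation}

Let $e_i\to\bar e_i$ be the map in $\Ind(\cD'^\pm)$ whose fiber lies in $\Ind(\cD^\pm)$ and whose target is right orthogonal to $\cD^\pm$. Then $\langle f^*,\bar e_i\rangle=\cQ(f,e_i)$ for $f\in\cD'^\pm$, and this vanishes for $f\in\cD^\pm$. For a matching $\mu$ of $\underline n$ put
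\[X_\mu=\bigotimes_{\{i<j\}\in\mu}\langle\bar e_i,\bar e_j\rangle\otimes\bigotimes_{i\ \mathrm{unmatched}}\bar e_i.\]
The pairs in a matching are disjoint, so tensor products of the maps~\eqref{eq:cup} make $X_\mu$ a contravariant functor on the poset of matchings. Define
\[X^\natural=\cof\Bigl(\colim_{\mu\ne\emptyset}X_\mu\to X_\emptyset\Bigr).\]
The fiber of $X\to X_\emptyset\to X^\natural$ lies in $\Ind\cR_{n-1}$.

We compute $\cR(W,X^\natural)$, allowing $W$ to have any number $l\le n$ of factors $f_i$. By Lemma~\ref{lem:wick}, $\cR(W,X_\emptyset)$ is a sum of terms indexed by the perfect matchings $\pi$ of all the factors of $W^\vee\otimes X_\emptyset$. Let $\mu(\pi)$ be the set of pairs of $\pi$ that join two of the $\bar e_i$. The term indexed by $\pi$ maps naturally to $\cR(W,X_{\mu(\pi)})$. By the same lemma, $\cR(W,X_\mu)$ is the sum of the terms with $\mu\subseteq\mu(\pi)$. Hence the diagram $\mu\mapsto\cR(W,X_\mu)$ is the sum over $\pi$ of the free diagrams generated by these terms at $\mu(\pi)$. A free diagram generated at a non-empty matching contributes zero to the cofiber. So $\cR(W,X^\natural)$ is the sum of the terms with $\mu(\pi)=\emptyset$.

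Such a term vanishes unless every $\bar e_i$ is matched with some $f_j^*$. If $l<n$ this is impossible. Therefore $X^\natural$ is right orthogonal to $\cR_{n-1}$, and $\cR(W,X^\natural)$ is the mapping object from $W$ to $X$ in $\cR_n/\cR_{n-1}$.

If $l=n$, the remaining matchings consist of a permutation $\sigma\in\Sigma_n$ and a perfect matching of the factors of $c^\vee$. By Lemma~\ref{lem:wick} for $c^\vee$, their terms add up to~\eqref{eq:source}. This identification is given by tensoring morphisms $c\to\one$ and $f_i\to\bar e_{\sigma(i)}$, so it is the map induced by $\theta$.
\end{proof}

\end{document}
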